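\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\KR}{\mathrm{KR}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Dim}{\textup{(Dim$_\alpha$)}}
\newcommand{\PVar}{\textup{(PVar$_\beta$)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Convergence Rates of\\ Empirical Unbalanced Optimal Transport}
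\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Struleva, Hundrieser, Schuhmacher and Munk bounded the expected $(p,C)$-Kantorovich--Rubinstein distance between the empirical and the population measure of a spatio-temporal point process, assuming a covering number bound and a variance growth condition. We give a short proof of their theorem from the definition of the distance. The idea is to use induction on the mass penalty $C$. The transport cost is subadditive over disjoint sets, and on a set of diameter at most $C$ it is an affine function of $C^p$ whose slope is half the mass discrepancy. Alternately doubling the penalty and merging cells therefore produces a telescoping sum. The proof needs no optimal plans, triangle inequality, discretized measures, tree formula or multiscale coupling. It yields one entropy integral for the $p$-th moment, which gives all three regimes of the theorem with the full dependence on the parameters.
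\end{abstract}

\section{Introduction}

\subsection{Unbalanced optimal transport}

\emph{Optimal transport (OT)} compares two measures of equal mass through the least cost of moving one onto the other. If the masses differ, some mass has to stay unmatched. Charging a fixed price for it goes back to \citet{KR58}, and we use the formulation of \citet{HKM23} and \citet{SHSM26}. Let $(\XC,d)$ be a separable metric space, let $\MC(\XC)$ be the set of finite Borel measures on it, and write $m_\mu$ for the total mass of a measure $\mu$.

\begin{definition}\label{def:KR}
A \emph{sub-coupling} of $\nu,\mu\in\MC(\XC)$ is a measure $\pi\in\MC(\XC^2)$ whose marginals satisfy $\pi_1\le\nu$ and $\pi_2\le\mu$. For $p\ge1$ and a \emph{penalty} $C>0$, the \emph{Kantorovich--Rubinstein distance (KRD)} is given by
\begin{equation}\label{eq:KR}
\KR_{p,C}^p(\nu,\mu):=\inf_\pi\left\{\int d^p\,\mathrm d\pi+C^p\left(\frac{m_\nu+m_\mu}{2}-m_\pi\right)\right\},
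\end{equation}
where $\pi$ ranges over all sub-couplings.
\end{definition}

\subsection{The point process model}

Let time be indexed by $\mathbb R$ or $\mathbb Z$, and let $\Xi$ be a spatio-temporal point process with locations in $\XC$. We assume that $\Xi$ is \emph{weakly time-stationary}: its first two moment measures exist and do not change under time shifts. Its \emph{population measure} $\mu\in\MC(\XC)$ and its \emph{empirical measure} $\hat\mu_t$ at time $t>0$ are determined by
\[
\hat\mu_t(B):=t^{-1}\,\Xi(B\times(0,t]),\qquad \EE[\hat\mu_t(B)]=\mu(B)\qquad\text{for Borel sets }B\subseteq\XC.
\]
Let $\NC(\varepsilon)$ be the least number of closed $\varepsilon$-balls with centers in $\XC$ that cover $\XC$. \citet{SHSM26} impose one condition on the space and one on the process.
\begin{description}
\item[\Dim] For some $A>0$ and $\alpha\ge0$, we have $\NC(\varepsilon)\le A\varepsilon^{-\alpha}$ whenever $0<\varepsilon\le C$.
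\item[\PVar] For some $\beta\in[0,1)$ and $\kappa,t_0>0$, every finite Borel partition $\PC$ of $\XC$ satisfies
\[
\sum_{B\in\PC}\Var\big(\Xi(B\times(0,t])\big)\le\kappa t^{1+\beta}\qquad\text{at all times }t\ge t_0.
\]
\end{description}

\subsection{Main results}

The main result of \citet[Theorem 3.3]{SHSM26} states that under these conditions, on a complete separable space and for all $t\ge t_0$,
\begin{equation}\label{eq:original}
\begin{aligned}
&\EE[\KR_{p,C}(\hat\mu_t,\mu)]\lesssim_{p,\alpha} C\kappa^{\frac1{2p}}t^{\frac{\beta-1}{2p}}\\
&\qquad+A^{\frac1{2p\vee\alpha}}
\begin{cases}
C^{1-\frac{\alpha}{2p}}\,\kappa^{\frac1{2p}}t^{\frac{\beta-1}{2p}}&\text{if }\alpha<2p,\\[2pt]
\kappa^{\frac1{2p}}t^{\frac{\beta-1}{2p}}\log\big(2+C^pt^{\frac{1-\beta}{2}}(A\kappa)^{-\frac12}m_\mu\big)&\text{if }\alpha=2p,\\[2pt]
m_\mu^{\frac1p-\frac2\alpha}\,\kappa^{\frac1\alpha}t^{\frac{\beta-1}{\alpha}}&\text{if }\alpha>2p.
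\end{cases}
\end{aligned}
\end{equation}
We prove a slightly stronger form of \eqref{eq:original}, with explicit constants (Theorem~\ref{thm:main}), without using any result on optimal transport. The complementary lower bounds of that paper are not our subject.

Although \eqref{eq:original} concerns one fixed penalty, we let the penalty vary. Cut $\XC$ into cells of diameter at most $r$, and solve the problem with penalty $r$ in each cell separately. For small $r$, the total cost is almost zero. Doubling $r$ raises it by exactly $(2^p-1)r^p/2$ times the sum of the mass discrepancies of the cells. Merging the cells into larger ones, of diameter at most $2r$, cannot raise it. We repeat these two moves until the penalty equals $C$.

\subsection{Comparison with the original proof}

The proof in \citet[Section 3.3]{SHSM26} is the only earlier one we know. It projects both measures onto a finite net and controls the error by the triangle inequality for the KRD. That inequality is derived from a lifting to balanced OT, which in turn uses the existence of optimal plans (their Propositions 2.1, 2.2 and 2.5). The net is then embedded in an ultrametric tree, and the closed formula of \citet[Theorem 2.3]{HKM23} is applied at a tree level determined by $C$. Finally, the mesh of the net is optimized in each of the three regimes.

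A second proof could be assembled from the balanced theory, by lifting and then applying the dyadic bound of \citet[Proposition 1]{WB19}. Written out in full, it needs the lifting and the construction of a coupling across all scales, with a record of the residual measures at each scale.

Proposition~\ref{prop:two} below replaces these constructions. Its proof adds one product measure to one plan, and only a single number passes from each scale to the next. The finest scale simply tends to zero, so there is no mesh to optimize.

\subsection{Related work on multiscale bounds}

Multiscale partitions have been used for empirical OT since \citet{Dud69}; see \citet{DSS13}, \citet{BLG14}, \citet{FG15} and \citet{WB19}, and \citet{HHKSM25} for the KRD on finite spaces. We keep two ingredients from this literature. The first is the passage from coverings to nested partitions \citep[Lemma 2.1]{BLG14}, which we carry out by composing projections onto nets, as is usual in chaining. The second is the Cauchy--Schwarz estimate for the discrepancy of a partition, which we use in the same way as \citet{SHSM26}. For the Wasserstein distance and independent samples, an entropy integral appears in \citet[Theorem 1.1]{BLG14}.

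Our deterministic inequality \eqref{eq:pathwise} is an unbalanced version of the dyadic bound, and a sum of the same form occurs in the tree formula of \citet{HKM23}. Unrolling our recursion would recover the familiar matching from fine to coarse cells, presented for instance by \citet{Man25}.

The closest method is the subadditive approach to Euclidean bipartite matching of \citet{BM02} and \citet[Section 2]{BB13}. There, the matching cost is subadditive up to an error involving diameters and differences of cardinalities, and this is iterated over nested partitions. Our contribution is to take the penalty as the induction variable. Subadditivity is then exact, the error term is the slope in $C^p$, and the induction ends at the KRD itself.

\subsection{Outline}

Section~\ref{sec:two} states the two properties of the KRD that we need. Section~\ref{sec:upper} contains the error bounds and the main argument. Appendix~\ref{app:two} verifies the two properties, and Appendix~\ref{app:int} evaluates an integral.

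\subsection{Notation}

We write $\mu|_B:=\mu(\cdot\cap B)$, use $\wedge$ and $\vee$ for minimum and maximum, and set $\log_+x:=\log(1\vee x)$. The symbol $\lesssim_{p,\alpha}$ hides a factor that depends only on $p$ and $\alpha$. The members of a partition are called cells.

\section{Two properties of the Kantorovich--Rubinstein distance}\label{sec:two}

Fix $p\ge1$ and $\nu,\mu\in\MC(\XC)$. For a Borel set $B\subseteq\XC$ and a penalty $r>0$, define the local cost
\[
K_r(B):=\KR_{p,r}^p(\nu|_B,\mu|_B).
\]
The next result describes its dependence on the set and on the penalty.

\begin{proposition}[Local costs]\label{prop:two}
Let $B\subseteq\XC$ be a Borel set.
\begin{enumerate}[label=$(\roman*)$]
\item \textup{(Merging)} If $B$ is the disjoint union of Borel sets $B_1,\dots,B_k$, then $K_r(B)\le\sum_{i=1}^kK_r(B_i)$ for every $r>0$.
\item \textup{(Raising the penalty)} There is a finite number $w(B)$ such that, for every penalty $r\ge\diam(B)$,
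\[
K_r(B)=w(B)+\frac{r^p}{2}\,|\nu(B)-\mu(B)|.
\]
\end{enumerate}
\end{proposition}

Assertion $(i)$ holds because plans can be added. Assertion $(ii)$ holds because, once the penalty reaches the diameter, nothing is gained by leaving mass unmatched on both sides.

\section{Upper bounds for the empirical Kantorovich--Rubinstein distance}\label{sec:upper}

\subsection{Statistical error bounds}

We first state the theorem of \citet{SHSM26} in the form that our argument gives.

\begin{theorem}[Convergence rates in KRD]\label{thm:main}
Let $p\ge1$ and $C>0$. Suppose that $(\XC,d)$ satisfies \Dim{} and that the weakly time-stationary process $\Xi$ satisfies \PVar. For $t\ge t_0$, put $b:=(A\kappa)^{1/2}t^{(\beta-1)/2}$. Then
\begin{equation}\label{eq:main}
\EE[\KR^p_{p,C}(\hat\mu_t,\mu)]\le 8^{\alpha/2}
\begin{cases}
\frac{2p}{2p-\alpha}\,b\,C^{p-\alpha/2}&\text{if }\alpha<2p,\\[3pt]
3\,b\log(2+C^pm_\mu/b)&\text{if }\alpha=2p,\\[3pt]
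\frac{\alpha}{\alpha-2p}\,m_\mu^{1-2p/\alpha}\,b^{2p/\alpha}&\text{if }\alpha>2p.
\end{cases}
\end{equation}
In particular, \eqref{eq:original} holds.
\end{theorem}

The three cases come from a single inequality for random measures.

\begin{theorem}[Entropy integral]\label{thm:integral}
Let $(\XC,d)$ be totally bounded, $\mu\in\MC(\XC)$ and $\sigma\ge0$. Let $\nu$ be a random finite measure with $\EE[\nu(B)]=\mu(B)$ for all Borel sets $B$, and with $\sum_{B\in\PC}\Var(\nu(B))\le\sigma^2$ for all finite Borel partitions $\PC$ of $\XC$. Then, for all $p\ge1$ and $C>0$,
\begin{equation}\label{eq:integral}
\EE[\KR^p_{p,C}(\nu,\mu)]\le\int_0^C\Big(m_\mu\wedge\frac{\sigma}{2}\sqrt{\NC(r/8)}\Big)\,p\,r^{p-1}\,\mathrm dr.
\end{equation}
\end{theorem}

\begin{example}[Independent samples]
The empirical measure of $n$ independent samples from a probability measure $\mu$ satisfies the assumptions with $\sigma^2=1/n$. For $C\ge\diam(\XC)$, formula \eqref{eq:full} below identifies the KRD with the Wasserstein distance. Hence the argument also proves the classical rates for balanced OT.
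\end{example}

\begin{remark}
\begin{enumerate}[label=$(\roman*)$]
\item (Strength of the bound) Inequality \eqref{eq:main} controls the $p$-th moment. It shows that the first summand of \eqref{eq:original} can be omitted under \Dim. It also puts the exponent $1/p$ on the logarithm, as in the introduction of \citet{SHSM26}. Completeness of $\XC$ is not needed, and stationarity enters only through $\EE[\hat\mu_t]=\mu$.
\item (Large penalties) Condition \Dim{} forces $A\ge C^\alpha$. Suppose that we only know $\NC(\varepsilon)\le1\vee A\varepsilon^{-\alpha}$. The cube $[0,1]^k$ satisfies this for all $\varepsilon>0$, with $\alpha=k$ and $A=k^{k/2}$. Inserting $\sqrt{\NC(\varepsilon)}\le1+\sqrt A\,\varepsilon^{-\alpha/2}$ into \eqref{eq:integral} gives \eqref{eq:main} with the extra term $\frac12C^p\kappa^{1/2}t^{(\beta-1)/2}$, which corresponds to the first summand of \eqref{eq:original}. The integral is also at most $C^pm_\mu$. Together, these give the bound for the cube, uniform in $C$, that is displayed in the introduction of \citet{SHSM26}.
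\end{enumerate}
\end{remark}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:integral}}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Fix an integer $L\ge1$ and put $r_j:=2^{j-L}C$ for $0\le j\le L$.

\emph{Step 1: Partitions.} For $j<L$, list the centers of a minimal $(r_j/4)$-covering of $\XC$, and let $T_j$ send each point to the first center within distance $r_j/4$ of it. Let $\PC_j$ consist of the nonempty fibers of the Borel map $T_j\circ\dots\circ T_0$, and set $\PC_L:=\{\XC\}$. These partitions are deterministic, and each cell of $\PC_{j+1}$ is a union of cells of $\PC_j$. The composed map moves each point by at most $(r_0+\dots+r_j)/4\le r_j/2$. Thus, for $j<L$, the partition $\PC_j$ has at most $\NC(r_j/4)$ cells, each of diameter at most $r_j$.

\emph{Step 2: Doubling the penalty.} For a fixed realization of $\nu$, put
\[
S_j:=\sum_{B\in\PC_j}K_{r_j}(B),\qquad \Delta_j:=\frac12\sum_{B\in\PC_j}|\nu(B)-\mu(B)|.
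\]
For $j<L$, Assertions $(i)$ and $(ii)$ of Proposition~\ref{prop:two} give, in this order,
\[
S_{j+1}\le\sum_{B\in\PC_j}K_{r_{j+1}}(B)=S_j+(r_{j+1}^p-r_j^p)\,\Delta_j.
\]
We have $S_L=\KR^p_{p,C}(\nu,\mu)$, and the zero plan shows that $S_0\le r_0^p(m_\nu+m_\mu)/2$. Summing over $j$, we obtain\footnote{The right-hand side of \eqref{eq:pathwise} depends on finitely many random variables $\nu(B)$, so measurability of the $S_j$ is never needed.}
\begin{equation}\label{eq:pathwise}
\KR^p_{p,C}(\nu,\mu)\le r_0^p\,\frac{m_\nu+m_\mu}{2}+\sum_{j=0}^{L-1}(r_{j+1}^p-r_j^p)\,\Delta_j.
\end{equation}

\emph{Step 3: Expectations.} Since $\Delta_j\le(m_\nu+m_\mu)/2$, we have $\EE[\Delta_j]\le m_\mu$. Moreover, for $r\in[r_j,r_{j+1}]$ we have $r/8\le r_j/4$, so the Cauchy--Schwarz inequality yields
\[
\EE[\Delta_j]\le\frac12\sum_{B\in\PC_j}\sqrt{\Var(\nu(B))}\le\frac\sigma2\sqrt{|\PC_j|}\le\frac\sigma2\sqrt{\NC(r/8)}.
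\]
Hence the expectation of the $j$-th summand in \eqref{eq:pathwise} is at most the part of the integral \eqref{eq:integral} over $[r_j,r_{j+1}]$. The remaining term has expectation $2^{-Lp}C^pm_\mu$, and we let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \Dim{} the space is totally bounded, and by \PVar{} we may apply Theorem~\ref{thm:integral} to $\nu=\hat\mu_t$ with $\sigma^2=\kappa t^{\beta-1}$. Since $\sigma\sqrt{\NC(r/8)}\le8^{\alpha/2}\,b\,r^{-\alpha/2}$ for $0<r\le C$, it follows that
\begin{equation}\label{eq:I}
\EE[\KR^p_{p,C}(\hat\mu_t,\mu)]\le8^{\alpha/2}I,\qquad I:=\int_0^C\big(m_\mu\wedge b\,r^{-\alpha/2}\big)\,p\,r^{p-1}\,\mathrm dr.
\end{equation}
Integrating (Appendix~\ref{app:int}) gives \eqref{eq:main}. To obtain \eqref{eq:original}, use $\EE[\KR_{p,C}]\le\EE[\KR^p_{p,C}]^{1/p}$, insert the value of $b$, and note that $(\log(2+x))^{1/p}\le\log(2+x)/\log2$ for $x\ge0$.
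\end{proof}

\appendix

\section{Proof of the two properties}\label{app:two}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
For Assertion $(i)$, choose a sub-coupling of $\nu|_{B_i}$ and $\mu|_{B_i}$ for each $i$. Their sum is a sub-coupling of $\nu|_B$ and $\mu|_B$, and the objectives in \eqref{eq:KR} add up. Now take infima.

For Assertion $(ii)$, note that a sub-coupling $\pi$ of $\nu|_B$ and $\mu|_B$ is concentrated on $B\times B$ and has mass at most $\nu(B)\wedge\mu(B)$. Call it \emph{full} if it has exactly this mass. If $\pi$ is not full, then the measures $\nu':=\nu|_B-\pi_1$ and $\mu':=\mu|_B-\pi_2$ are nonzero. The measure
\[
\gamma:=\frac{\nu'\otimes\mu'}{m_{\nu'}\vee m_{\mu'}}
\]
is a sub-coupling of $\nu'$ and $\mu'$ of mass $m_{\nu'}\wedge m_{\mu'}$, so $\pi+\gamma$ is a full sub-coupling. For a penalty $r\ge\diam(B)$, adding $\gamma$ changes the objective by $\int(d^p-r^p)\,\mathrm d\gamma\le0$. We may therefore restrict the infimum to full sub-couplings, which gives
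\begin{equation}\label{eq:full}
K_r(B)=\inf_{\pi\text{ full}}\int d^p\,\mathrm d\pi+\frac{r^p}{2}\,|\nu(B)-\mu(B)|.
\end{equation}
The infimum on the right is finite and does not involve $r$.
\end{proof}

\section{Evaluation of the integral}\label{app:int}

We bound the integral $I$ in \eqref{eq:I}. If $m_\mu=0$, then $I=0$, so let $m_\mu>0$. For $\alpha<2p$, the second term of the minimum gives $I\le\frac{2p}{2p-\alpha}\,b\,C^{p-\alpha/2}$.

For $\alpha\ge2p$, the two terms of the minimum agree at $\rho:=(b/m_\mu)^{2/\alpha}$, and
\[
I\le m_\mu\rho^p+p\,b\int_\rho^{\rho\vee C}r^{p-1-\alpha/2}\,\mathrm dr.
\]
If $\alpha=2p$, the right-hand side equals $b\,(1+\log_+(C^pm_\mu/b))$, which is at most $3b\log(2+C^pm_\mu/b)$. If $\alpha>2p$, we extend the integral to infinity and find
\[
I\le\Big(1+\frac{2p}{\alpha-2p}\Big)m_\mu\rho^p=\frac{\alpha}{\alpha-2p}\,m_\mu^{1-2p/\alpha}\,b^{2p/\alpha}.
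\]
These are the three cases of \eqref{eq:main}.

\end{document}
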